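\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[linesnumbered,boxed]{algorithm2e}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\tilde{O}}
\DeclareMathOperator{\dist}{dist}

\title{Short proofs for locally computing edge orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many probes a local computation algorithm (LCA) needs in order to orient an $n$-vertex forest with maximum out-degree $r$. Mitrovi\'c, Rubinfeld, and Singhal proved that $\Omega(\sqrt n/r)$ probes per query are necessary in general, and that $\D n^{1-\log_\D r+o(1)}$ probes suffice when the maximum degree is $\D$.

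We give short, self-contained proofs of both theorems. For the lower bound, we plant a star by degree-preserving edge switches and compare the result with the forest in which only one switch is made. For the upper bound, we replace an induction on moment generating functions by Markov's inequality, applied to a paused depth-first search. Both proofs give slightly more than the original statements. The lower bound rises to $\Omega(n/r^2)$ for algorithms without adjacency-matrix probes, and the factor $n^{o(1)}$ in the upper bound becomes polylogarithmic.
\end{abstract}

\section{Introduction}

An orientation of low out-degree makes each vertex of a sparse graph responsible for only a few edges. Such orientations support adjacency queries in dynamic graphs~\cite{BF99}, and they are the first step of distributed algorithms for coloring and maximal independent set in graphs of small arboricity~\cite{BE10}. Mitrovi\'c, Rubinfeld, and Singhal~\cite{MRS24} began their study in the model of local computation algorithms~\cite{RTVX11,ARVX12}. This note simplifies the proofs of the two principal results of that paper.

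\subsection{The problem of \texorpdfstring{$r$}{r}-orientation}

An \emph{$r$-orientation} of a graph directs its edges so that at most $r$ of them leave any vertex. A forest always has a $1$-orientation: choose a root in each tree and direct all edges toward it. An LCA, however, must announce the direction of one edge after seeing a small part of the input, and its answers on different edges must fit together. The question is how far the number of probes can drop when $r$ is allowed to exceed $1$.

\subsection{Our results}

We first reprove the lower bound \cite[Theorems 1.1 and 3.1]{MRS24}, with the same success probability and against the same three kinds of probes. The second sentence of the following theorem is an addition that comes from the same proof.

\begin{theorem}[Short form of Theorem~\ref{thm:lb}]\label{thm:lb-intro}
A randomized LCA that $r$-orients every $n$-vertex forest with probability at least $0.9$ has worst-case probe complexity $\Omega(\sqrt n/r)$, even with degree, adjacency-list, and adjacency-matrix probes. With only the first two kinds, it has probe complexity $\Omega(n/r^2)$.
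\end{theorem}

We keep the idea of \cite{MRS24}, which is to hide a small star among the centers of large stars. Their construction equalizes degrees with a second family of stars and a random matching, and then shuffles all adjacency lists. Their analysis uses Yao's principle and follows the algorithm probe by probe through six cases. We plant the star by switches, which change no degree, so nothing needs to be equalized or shuffled. The analysis is then a comparison of two runs: one is unbiased by symmetry, the other is biased by correctness, and a union bound shows that they rarely differ.

Next we reprove the upper bound for bounded-degree forests \cite[Theorems 1.3 and 4.1]{MRS24}, with $\log^5 n$ in place of $n^{o(1)}$.

\begin{theorem}[Short form of Theorem~\ref{thm:ub}]\label{thm:ub-intro}
For $r\le\D$, a randomized LCA can $r$-orient $n$-vertex forests of maximum degree $\D$ using $O(\D n^{1-\log_\D r}\log^5 n)$ probes per query.
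\end{theorem}

The algorithm is that of \cite{MRS24}. The difficulty lies in bounding the components that remain when each edge of a forest is kept with probability $p$. The original proof bounds a moment generating function by induction over subtrees, using a finely tuned concave function of the subtree size, and it treats $r$ close to $\D$ separately. We compute only an expectation. Whatever a depth-first search has yet to find hangs from the few vertices on its stack, so at every moment the expected remaining work is small. Markov's inequality, applied repeatedly, turns this into an exponential tail.

The sublinear $4$-coloring algorithm of \cite{MRS24} follows as well (Section~\ref{sec:color}). We do not revisit their algorithms for unbounded degree \cite[Theorem 1.2]{MRS24}.

\subsubsection{Future directions}
For $10n^{1/3}\le r\le\sqrt n$, forests can be $r$-oriented with $\Ot(n/r^2)$ degree and adjacency-list probes \cite[Proposition 3.3]{MRS24}. Theorem~\ref{thm:lb-intro} shows that, for these probes, this is optimal up to logarithmic factors. We do not know whether adjacency-matrix probes help, or whether the exponent in Theorem~\ref{thm:ub-intro} is optimal.

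\subsection{Related work}

\subparagraph{Orientation in the LCA model:}
After \cite{MRS24}, Levi and Rushkin~\cite{LR26} obtained probe complexity $\Ot(\alpha n/r^2)$ for graphs of arboricity $\alpha$ and all $r=\Omega(\alpha\log n)$. This extends the unbounded-degree algorithms of \cite{MRS24}. It does not imply Theorem~\ref{thm:ub-intro}, which is sublinear already for constant $r\ge 2$ and $\D$. We know of no proofs of the two theorems treated here other than the original ones.

\subparagraph{Switches and query lower bounds:}
Exchanging the endpoints of two edges is the classical way to alter a graph while preserving its degrees. Modifications of this kind are used to hide subgraphs from sublinear algorithms by Eden, Levi, Ron, and Seshadhri~\cite{ELRS17} and by Eden and Rosenbaum~\cite{ER18}, among others. We apply this device to the hidden star of \cite{MRS24}.

\subparagraph{Components of random subgraphs:}
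Aizenman and Newman~\cite{AN84} derive an exponential tail for the size of a percolation cluster from its mean. Their bound takes effect at the square of the mean, which would double the exponent we need. Krivelevich and Sudakov~\cite{KS13} use depth-first search to give a simple analysis of the phase transition in random graphs. Repeated use of Markov's inequality is the standard way to obtain exponential tails for hitting times \cite[Chapter 2]{AF02}. Our proof combines the last two techniques, but relies on no theorem from these works.

\section{Preliminaries}

\subsection{LCA model}

We use the model of \cite{MRS24}. The input is a graph on a known set of $n$ vertex IDs, together with an arbitrary ordering of each adjacency list. A \emph{degree probe} returns the degree of a given vertex. An \emph{adjacency-list probe} returns the $j$-th neighbor of a given vertex. An \emph{adjacency-matrix probe} tells whether two given vertices are adjacent.

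A \emph{query} is an edge, given as an unordered pair. The LCA makes probes adaptively and returns a direction for that edge. All queries share one random string, of unrestricted length, and share nothing else. Hence the input and the random string together determine an orientation of the whole graph. The \emph{probe complexity} is the largest number of probes made on a query; in asymptotic statements we take it to be at least $1$.

\subsection{Tools and notation}

The only probabilistic tools we need are the union bound and Markov's inequality. Throughout, $r$ is a positive integer, $[d]=\{1,\dots,d\}$, and $\log$ without a subscript has base $2$. We write $\dist(u,v)$ for distance in the input forest. As in \cite{MRS24}, an event holds \emph{with very high probability} if it fails with probability $n^{-\omega(1)}$.

\section{Lower bound for orientation in unbounded-degree forests}

An $r$-orientation must direct most edges of a star with $4r$ edges toward its center. A star with one edge, on the other hand, has no distinguished center. We build two forests, one for each situation, that take many probes to tell apart. We may assume $4r+1\le\sqrt n$, since otherwise $\sqrt n/r<5$ and Theorem~\ref{thm:lb-intro} is trivial.

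\begin{theorem}\label{thm:lb}
Let $4r+1\le\sqrt n$. Let $\cA$ be an LCA that, on every $n$-vertex forest, makes at most $q$ probes per query and produces an $r$-orientation with probability at least $0.9$. Then
\[
q\ge\frac{\lfloor\sqrt n\rfloor-1}{27r}.
\]
If $\cA$ makes no adjacency-matrix probes, then $q\ge(\lfloor n/(4r+1)\rfloor-1)/(27r)$.
\end{theorem}

\begin{proof}
Let $s=4r$, $m=\lfloor\sqrt n\rfloor$, and $d=m-1$, so that
\begin{equation}\label{eq:fit}
m\ge s+1,\qquad d\ge s,\qquad m(d+1)\le n.
\end{equation}
Start with $m$ disjoint stars having $d$ leaves each, and leave the remaining vertices isolated. Call the centers \emph{hubs}, and write $u^j$ for the $j$-th neighbor of the hub $u$ in this forest. For distinct hubs $u,v$ and an index $j\in[d]$, the \emph{switch} $(u,v,j)$ replaces the edges $\{u,u^j\}$ and $\{v,v^j\}$ by $\{u,v\}$ and $\{u^j,v^j\}$; see Figure~\ref{fig:switch}. In each of the four adjacency lists involved, the new neighbor takes the position of the old one.

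\begin{figure}[ht]
\centering
\begin{tikzpicture}[hub/.style={circle,fill,inner sep=2.2pt},
                    leaf/.style={circle,draw,inner sep=1.6pt}]
\node[hub,label=left:$u$] (a) at (0,1) {};
\node[hub,label=right:$v$] (b) at (1.4,1) {};
\node[leaf,label=left:$u^j$] (c) at (0,0) {};
\node[leaf,label=right:$v^j$] (d) at (1.4,0) {};
\draw[thick] (a)--(c) (b)--(d);
\draw[->] (2.6,0.5)--(3.8,0.5);
\node[hub,label=left:$u$] (e) at (5,1) {};
\node[hub,label=right:$v$] (f) at (6.4,1) {};
\node[leaf,label=left:$u^j$] (g) at (5,0) {};
\node[leaf,label=right:$v^j$] (h) at (6.4,0) {};
\draw[thick] (e)--(f) (g)--(h);
\end{tikzpicture}
\caption{The switch $(u,v,j)$ preserves degrees and is symmetric in $u$ and $v$.}
\label{fig:switch}
\end{figure}

Choose distinct hubs $c,v_1,\dots,v_s$ and, independently, distinct indices $j_1,\dots,j_s\in[d]$, uniformly at random. Form $G$ by making all the switches $(c,v_i,j_i)$, and form $G'$ by making only the first. In both graphs the edges between hubs form a star and all other vertices have degree at most $1$, so both are forests. Run $\cA$ on $G$ and on $G'$ with the same random string $\rho$ and the same query $e=\{c,v_1\}$.

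\medskip\noindent\textbf{The two runs often disagree.}
Given $G'$ and $\rho$, the edge $e$ and its direction in $G'$ are fixed, and $c$ is equally likely to be either endpoint. So the run on $G'$ directs $e$ away from $c$ with probability exactly $1/2$.

Given $G$ and $\rho$, the hub $c$ and the orientation of $G$ are fixed, and $e$ is uniform among the $s$ edges joining $c$ to other hubs. Unless $\cA$ fails, at most $r$ of these edges leave $c$. So the run on $G$ directs $e$ away from $c$ with probability at most $0.1+r/s=0.35$. The runs therefore disagree with probability at least $0.15$.

\medskip\noindent\textbf{Disagreement takes many probes.}
The runs can disagree only if some probe made in the run on $G'$ has a different answer in $G$. Condition on $c,v_1,j_1$, and $\rho$. This fixes the run on $G'$ and its at most $q$ probes. The sets $J=\{j_2,\dots,j_s\}$ and $W=\{v_2,\dots,v_s\}$ are still uniform $(s-1)$-subsets of the other $d-1$ indices and the other $m-2$ hubs. The remaining switches can affect only two types of probes.
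\begin{itemize}
\item A probe for the $j$-th neighbor of a hub, or a probe naming a leaf $u^j$. It is affected only if $j\in J$, which has probability at most $(s-1)/(d-1)$.
\item An adjacency-matrix probe on $c$ and another hub $v$. It is affected only if $v\in W$, which has probability at most $(s-1)/(m-2)=(s-1)/(d-1)$.
\end{itemize}
Since $(s-1)/(d-1)\le s/d$, a union bound gives $0.15\le qs/d$. Hence $q\ge d/(27r)$.

Without adjacency-matrix probes the second type does not occur, and the argument uses nothing about $m$ and $d$ beyond \eqref{eq:fit}. We may then take $m=s+1$ and $d=\lfloor n/m\rfloor-1$, which gives the second bound.
\end{proof}

\section{Orientation in bounded-degree forests}

We now analyze Algorithm~\ref{alg:orient}, which is due to \cite{MRS24}. It splits the forest at random into $r$ forests and $1$-orients each of them.

\begin{algorithm}[ht]
\Input{Probe access to a forest $G$, and a query edge $e$}
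Read from the shared string an independent uniform color in $[r]$ for each pair of vertices.\;
Find the monochromatic component containing $e$ by reading the adjacency list of each of its vertices.\;
Root this component at its vertex of least ID, and direct $e$ toward the root.\;
\caption{The $r$-orientation LCA of Mitrovi\'c, Rubinfeld, and Singhal}
\label{alg:orient}
\end{algorithm}

\begin{theorem}\label{thm:ub}
Let $2\le\D\le n$ and $r\le\D$. On an $n$-vertex forest of maximum degree at most $\D$, Algorithm~\ref{alg:orient} always produces an $r$-orientation. With very high probability, all queries use $O(\D n^{1-\log_\D r}\log^5 n)$ probes, where the implied constant is absolute. In particular, for each fixed $\eps>0$ and all large $n$, they use at most $\D n^{1-\log_\D r+\eps}$ probes.
\end{theorem}

If a worst-case probe bound is wanted, stop any query that exceeds this budget and answer it arbitrarily. The output is then an $r$-orientation with very high probability.

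The theorem rests on the following bound, which takes the place of \cite[Proposition 4.2]{MRS24}.

\begin{prop}\label{prop:comp}
Let $G$ be an $n$-vertex forest of maximum degree at most $\D$, where $\D\ge2$. Declare each edge \emph{open} independently with probability $p\ge1/\D$, and put
\[
M=\big\lceil(2+\log_\D n)\,n^{1+\log_\D p}\big\rceil.
\]
For every integer $k\ge1$, with probability at least $1-n^2p^k-n2^{-k}$, every component of open edges has at most $2k^2M$ vertices.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:ub} from Proposition~\ref{prop:comp}]
At most one edge of each color leaves any vertex, so the output is an $r$-orientation. A query makes at most $\D+1$ probes per vertex of its component, which settles the case $r=1$. For $r\ge2$, apply the proposition to each color with $p=1/r\le1/2$ and $k=\lceil\log^2n\rceil$. Except with probability $r(n^2+n)2^{-k}\le 2n^{3-\log n}$, every monochromatic component has at most $2k^2M=O(n^{1-\log_\D r}\log^5n)$ vertices.
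\end{proof}

\subsection{Proof of Proposition~\ref{prop:comp}}

\noindent\textbf{The expected size.}
Fix a vertex $w$ and let $h=\log_\D n$, so that $(p\D)^h=np^h=n^{1+\log_\D p}$. At most $\D^j$ vertices lie at distance $j$ from $w$, and at most $n$ lie at distance greater than $h$. Summing over the vertices $v$ in the tree of $w$ and using $p\D\ge1$, we get
\begin{equation}\label{eq:mean}
\sum_v p^{\dist(w,v)}\le\sum_{0\le j\le h}(p\D)^j+np^h\le(h+2)\,n^{1+\log_\D p}\le M.
\end{equation}

\medskip\noindent\textbf{The tail.}
Fix a vertex $u$. Run a depth-first search from $u$ along open edges, confined to the vertices at distance less than $k$ from $u$. Reveal whether an edge is open only when the search examines it. The stack, which is the path from $u$ to the current vertex, never has more than $k$ vertices. Let $X$ be the total number of vertices found.

Pause the search when it finds its $t$-th vertex, and condition on everything revealed so far. \emph{Every vertex $v$ found later is joined to a vertex now on the stack by an open path of edges not yet examined.} To see this, let $w$ be the last vertex already found on the open path from $u$ to $v$. No edge of this path beyond $w$ has been examined, because both endpoints of an examined open edge have been found. In particular, the search has not finished with $w$, so $w$ is on the stack.

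Unexamined edges are still open independently with probability $p$. Summing \eqref{eq:mean} over the vertices $w$ on the stack, the expected number of vertices found after the pause is at most $kM$. By Markov's inequality,
\[
\Pr[X\ge t+2kM]\le\tfrac12\Pr[X\ge t]\qquad\text{for every integer }t\ge1.
\]
Applying this $k$ times, starting from $t=1$, gives $\Pr[X>2k^2M]\le2^{-k}$.

Finally, a forest has at most $n^2$ paths, so the probability that some path of $k$ edges is open is at most $n^2p^k$. If there is no such path, then for every $u$ the search finds the entire component of $u$. A union bound over $u$ completes the proof. \qed

\subsection{Coloring bounded-degree forests}\label{sec:color}

The product coloring of \cite[Theorem 4.4]{MRS24} explores the same components, so it inherits the new analysis.

\begin{theorem}
Fix constants $2\le r\le\D$. There is an LCA that properly $2^r$-colors the vertices of any $n$-vertex forest of maximum degree at most $\D$ and, with very high probability, uses $O(n^{1-\log_\D r}\log^5n)$ probes on every query. In particular, four colors can be achieved with $O(n^{1-\beta})$ probes for any fixed $\beta<\log_\D2$.
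\end{theorem}

\begin{proof}
Color the edges as in Algorithm~\ref{alg:orient}. Given a query vertex $v$, find its component in each edge color $i\in[r]$, and let $b_i$ be the parity of the distance from $v$ to the vertex of least ID in that component. Output $(b_1,\dots,b_r)$. The endpoints of an edge of color $i$ differ in $b_i$, so the coloring is proper. A query explores $r$ components, whose sizes were bounded in the proof of Theorem~\ref{thm:ub}.
\end{proof}

\end{document}
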